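\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}_{2}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\title[Mixed norms and $B(\bR^2,VMO)$ coefficients]
{A short proof of mixed-norm solvability and of the uniqueness of
``good'' diffusions for $B(\bR^{2},VMO)$ coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of Krylov's theorem on the solvability,
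in mixed-norm Sobolev spaces, of nondivergence parabolic equations whose
leading coefficients are merely measurable in time and two space variables
and have small mean oscillation in the others. One level set argument
estimates all second derivatives at once, without sharp functions, weights,
or extrapolation. The existence and uniqueness of ``good'' diffusions and
``good'' Green's functions are derived as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq3$ and split a point $x\in\bR^d$ into $x'=(x^1,x^2)$ and
$x''=(x^3,\dots,x^d)$. Let $D_i=\partial/\partial x^i$, $D_{ij}=D_iD_j$, and
let $Du$ and $D^2u$ stand for the collections of all first and all second
derivatives of $u$ in $x$. Our subject is the equation
\begin{equation}\label{eq}
Lu-\lambda u=f\quad\text{in }\bR^{d+1},\qquad
Lu=\partial_tu+a^{ij}D_{ij}u+b^iD_iu-cu .
\end{equation}
The coefficients are real Borel functions of $(t,x)$, the matrix
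$a=(a^{ij})$ is symmetric with eigenvalues in $[\delta,\delta^{-1}]$,
$c\geq0$, and $|b^i|+c\leq K$. For $p,q\in(1,\infty)$ the space $L_{p,q}$ is
defined by the norm
\[
\|u\|_{p,q}=\Big(\int_{\bR^{d-2}}\Big(\int_{\bR^3}|u|^p\,dx'dt\Big)^{q/p}
dx''\Big)^{1/q},
\]
and $W^{1,2}_{p,q}$ consists of those $u$ for which $u$, $Du$, $D^2u$, and
$\partial_tu$ lie in $L_{p,q}$. The set $C_0^\infty$ is dense in both
spaces. The dual of $L_{p,q}$ is $L_{p',q'}$, where a prime on an exponent
denotes its H\"older conjugate.

These spaces are suited to matrices $a$ that are only measurable in
$(t,x')$. For such matrices, under conditions on $a^{11}+a^{22}$ and on the
oscillation in $x''$, Dong and Krylov \cite{DK} solved \eqref{eq} in
$W^{1,2}_p$ with $p>2$ close to $2$. This summability is too low for It\^o's
formula and in general cannot be raised. Krylov \cite{Kr19} showed that the
exponent in $x''$ alone can be made arbitrarily large. He deduced that the
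diffusion associated with $L$ is unique in law among the processes whose
Green's functions lie in the dual space.

The proof in \cite{Kr19}, the only one we know, starts from a mean
oscillation estimate for $D^2_{x''}u$ taken from \cite{DK}, and averages it
over translates of a cutoff function. It then applies the $A_p$-weighted
maximal and sharp function theorems and the Rubio de Francia extrapolation
theorem. The other derivatives are recovered separately, with the help of a
mixed-norm estimate for the Laplacian.

We replace all of this with three observations.
\begin{enumerate}
\item Once the coefficients are frozen, solutions of the homogeneous equation
can be differentiated in $x''$. Hence their second derivatives are locally
in $L_{p_0}$, for some $p_0>2$, on \emph{every} slice $x''=\mathrm{const}$.
\item A bound on every slice is just what a level set argument needs in order
to work directly in $L_{p,q}$, for any $q>2$ and for all derivatives at once.
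\item Large cubes, on which nothing is assumed about $a$, are harmless if $u$
is supported in a thin slab. The extra variable in Agmon's device provides
such a slab for free, so no partition of unity is needed.
\end{enumerate}
No result of \cite{Kr19} or \cite{DK} is used. The analytic input is
classical: estimates for the heat equation and for equations with smooth
coefficients, the Riesz--Thorin theorem, Sobolev embeddings, and the scalar
and vector-valued maximal inequalities.

Several ideas are borrowed. The level set method is due to Caffarelli and
Peral \cite{CP} and Shen \cite{Sh05}; the versions closest to ours are the
weighted ones in \cite{AM,Sh20}. Lemma \ref{plane} is the Cordes-type
estimate of \cite{Kr70} (compare \cite{Ca}). Lemma \ref{L2}, and the idea of
comparing a partial Fourier transform with the solution of a planar equation,
come from \cite{DK}. We obtain the comparison from the plain maximum
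principle after splitting off a Laplacian, a device also exploited in
\cite{KP}. Disposing of large cubes by restricting the support is familiar
from \cite{Kr07}, and the extra variable goes back to \cite{Ag}. The frozen
matrix in Lemma \ref{freeze} and the outline of the probabilistic arguments
are from \cite{Kr19}.

\section{Main results}

We write $\tr a=a^{11}+a^{22}$, $\cD u=(\partial_tu,D^2u)$, and
\[
\av{g}{r,E}=\Big(\frac1{|E|}\int_E|g|^r\Big)^{1/r}.
\]
For balls $B'\subset\bR^2$ and $B''\subset\bR^{d-2}$, let $a_{B''}(t,x')$ be
the mean of $a$ over $x''\in B''$, and let $a_{B'\times B''}(t)$ be its mean
over $x\in B'\times B''$. A number $R_0>0$ is fixed.

\begin{assumption}[$\theta$]\label{A}
If $Q=I\times B'\times B''$, where both balls have radius $R\leq R_0$ and the
interval $I$ has length $R^2$, then
\[
\av{a-a_{B''}}{1,Q}\leq\theta,\qquad
\av{\tr a_{B''}-\tr a_{B'\times B''}}{1,Q}\leq\theta .
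\]
\end{assumption}

This is the assumption of \cite{Kr19}. It is stable under translations and
convex combinations, and therefore under mollification.

The constants $\gamma_0=\gamma_0(\delta)\in(0,1/2)$ and
$\theta=\theta(p,q,d,\delta)>0$ below are those of Theorem \ref{main}. Call
a pair $(p,q)$ \emph{admissible} if Assumption \ref{A} holds with this
$\theta$ and
\[
2<p<2+\gamma_0,\qquad \frac{p(d-2)}{2p-4}<q<\infty .
\]
Then $q>p$ and $4/p+(d-2)/q<2$. Since time can be shifted, we start at
$(0,x_0)$ and consider the It\^o equation
\begin{equation}\label{sde}
x_t=x_0+\int_0^t\sqrt{2a(s,x_s)}\,dw_s+\int_0^tb(s,x_s)\,ds .
\end{equation}
The factor $2$ matches \eqref{sde} with $L$; the normalization in
\cite{Kr19} is obtained by replacing $a$ with $a/2$. Put
$\phi_t=\int_0^tc(s,x_s)\,ds$.

\begin{theorem}\label{exist}
Let $(p,q)$ be admissible. On some probability space with a Wiener process
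$(w_t,\cF_t)$, equation \eqref{sde} has a solution with the following
properties.

{\rm(a)} For all Borel $f\geq0$, with $N=N(p,q,d,\delta,K,R_0)$,
\begin{equation}\label{occ}
E\int_0^\infty e^{-t}f(t,x_t)\,dt\leq N\|f\|_{p,q}.
\end{equation}

{\rm(b)} For all $u\in W^{1,2}_{p,q}$, $\lambda\in\bR$, and bounded stopping
times $\tau$,
\[
u(0,x_0)=E\int_0^\tau(\lambda u-Lu)(t,x_t)e^{-\lambda t-\phi_t}\,dt
+Eu(\tau,x_\tau)e^{-\lambda\tau-\phi_\tau}.
\]
\end{theorem}

\begin{definition}
A solution of \eqref{sde} is \emph{good} if, for some admissible pair and
each $T<\infty$, there is a constant $N$ with
$E\int_0^Tf(t,x_t)\,dt\leq N\|f\|_{p,q}$ for all Borel $f\geq0$.
A function $G\geq0$ on $(0,\infty)\times\bR^d$ is a \emph{good Green's
function} of $L$ with pole at $(0,x_0)$ if, for some admissible pair,
$GI_{0<t<T}\in L_{p',q'}$ for each $T<\infty$, and
\begin{equation}\label{green}
u(0,x_0)=-\int_0^\infty\!\!\int_{\bR^d}G\,Lu\,dxdt,\qquad u\in C_0^\infty .
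\end{equation}
\end{definition}

\begin{theorem}\label{unique}
Suppose that there is an admissible pair. Then any two good solutions of
\eqref{sde} have the same law.
\end{theorem}

\begin{theorem}\label{Gthm}
Suppose that there is an admissible pair. Then $L$ has exactly one good
Green's function with pole at $(0,x_0)$.
\end{theorem}

These three theorems rest on the following one, which is the central result
of \cite{Kr19} (Theorem 2.8 there). We prove it in Sections \ref{prelim} and
\ref{proof}.

\begin{theorem}\label{main}
There is a $\gamma_0=\gamma_0(\delta)\in(0,1/2)$ with the following property.
For any $p\in(2,2+\gamma_0)$ and $q\in(2,\infty)$ there are
$\theta=\theta(p,q,d,\delta)>0$ and constants $\lambda_0\geq1$ and $N$,
depending only on $p,q,d,\delta,K,R_0$, such that under Assumption
\ref{A} $(\theta)$, for all $\lambda\geq\lambda_0$:

{\rm(i)} every $u\in W^{1,2}_{p,q}$ satisfies
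\begin{equation}\label{est}
\lambda\|u\|_{p,q}+\sqrt\lambda\|Du\|_{p,q}+\|\cD u\|_{p,q}
\leq N\|Lu-\lambda u\|_{p,q};
\end{equation}

{\rm(ii)} for each $f\in L_{p,q}$ equation \eqref{eq} has exactly one
solution $u\in W^{1,2}_{p,q}$, and if $f$ vanishes for $t>T$, so does $u$.
\end{theorem}

In the rest of this section we derive Theorems \ref{exist}, \ref{unique}, and
\ref{Gthm} from Theorem \ref{main}.

\begin{lemma}\label{embed}
If $4/p+(d-2)/q<2$, then each $u\in W^{1,2}_{p,q}$ has a continuous version,
and $\sup|u|\leq N(p,q,d)\|u\|_{W^{1,2}_{p,q}}$.
\end{lemma}

\begin{proof}
By density we may take $u\in C_0^\infty$. Then
\[
u(t,x)=\int_0^\infty\!\!\int_{\bR^d}\Gamma(s,y)
(u-\partial_tu-\Delta u)(t+s,x+y)\,dyds,
\]
where $\Gamma(s,y)=(4\pi s)^{-d/2}e^{-s-|y|^2/(4s)}$. By parabolic scaling,
the part of $\Gamma$ with $4^k\leq s<4^{k+1}$ has $L_{p',q'}$-norm at most
$Ne^{-4^k}2^{k(2-4/p-(d-2)/q)}$. The sum over $k\in\mathbb Z$ converges, and
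H\"older's inequality applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Property (b) holds for any solution that is good for the pair $(p,q)$. For
$u\in C_0^\infty$ it is It\^o's formula, and both sides are continuous in
$u\in W^{1,2}_{p,q}$ by Lemma \ref{embed} and the definition of a good
solution. So it suffices to find a solution satisfying (a), and we may take
$c=0$.

Mollify $a,b$ to get $a_n,b_n$. Let $L_n$ be the corresponding operators and
$x^n_t$ the corresponding solutions of \eqref{sde}. For $f\in C_0^\infty$ the
solution $u_n\in W^{1,2}_{p,q}$ of $\lambda_0u_n-L_nu_n=f$ is smooth, and
$|u_n|\leq N\|f\|_{p,q}$ by Theorem \ref{main} and Lemma \ref{embed}. By
It\^o's formula,
\[
E\int_0^\infty e^{-t}f(t,x^n_t)\,dt
=u_n(0,x_0)+(\lambda_0-1)E\int_0^\infty e^{-t}u_n(t,x^n_t)\,dt
\leq N\|f\|_{p,q}.
\]
The coefficients are uniformly bounded, so a subsequence of $x^n_\cdot$
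converges in law to a continuous process $x_\cdot$, which inherits this
estimate. By duality, the measures on the left have densities with
$L_{p',q'}$-norm at most $N$. Thus \eqref{occ} holds for all Borel $f\geq0$,
both for $x^n_\cdot$ and for $x_\cdot$.

Take $u\in C_0^\infty$, $0\leq s<t$, and a continuous function $\Phi$ of the
path up to time $s$ with $|\Phi|\leq1$. By It\^o's formula for $x^n_\cdot$
and \eqref{occ},
\[
\Big|E\,\Phi(x^n_\cdot)\Big[u(t,x^n_t)-u(s,x^n_s)
-\int_s^tL_mu(r,x^n_r)\,dr\Big]\Big|\leq Ne^t\|L_nu-L_mu\|_{p,q}.
\]
The function $L_mu$ is continuous, and $L_mu\to Lu$ in $L_{p,q}$. Letting
$n\to\infty$ and then $m\to\infty$, and using \eqref{occ} for $x_\cdot$, we
find that $u(t,x_t)-\int_0^tLu(r,x_r)\,dr$ is a martingale. So $x_\cdot$
solves the martingale problem for $L$, which means that it satisfies
\eqref{sde} with a suitable Wiener process \cite[Section 4.5]{SV}.
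\end{proof}

The process just constructed does not depend on $(p,q)$. It is therefore good
for all admissible pairs simultaneously.

\begin{proof}[Proof of Theorem \ref{Gthm}]
For any good solution, duality gives a $G\geq0$ such that
$GI_{0<t<T}\in L_{p',q'}$ for all $T$ and
\begin{equation}\label{dens}
E\int_0^\infty e^{-\phi_t}f(t,x_t)\,dt
=\int_0^\infty\!\!\int_{\bR^d}Gf\,dxdt .
\end{equation}
Property (b) with $\lambda=0$ and a large constant $\tau$ yields
\eqref{green}. In particular, there is a Green's function that is good for
all admissible pairs. It remains to prove uniqueness for a fixed pair.

Let $G$ be good for $(p,q)$, let $f\in C_0^\infty$ vanish for $t>T$, and let
$u\in W^{1,2}_{p,q}$ solve $\lambda_0u-Lu=f$. As $u=0$ for $t>T$, it is the
limit in $W^{1,2}_{p,q}$ of functions $u_k\in C_0^\infty$ vanishing for
$t>T+1$. Apply \eqref{green} to $e^{-\lambda_0t}u_k$ and pass to the limit:
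\[
\int_0^\infty\!\!\int_{\bR^d}Ge^{-\lambda_0t}f\,dxdt=u(0,x_0).
\]
The right side does not involve $G$, so $G$ is determined almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Neither \eqref{sde} nor admissibility involves $c$ or $K$, so we may take any
nonnegative $c\in C_0^\infty$. By \eqref{dens} with $f=c$ and Theorem
\ref{Gthm}, the number
\[
1-E\exp\Big(-\int_0^\infty c(t,x_t)\,dt\Big)
=\int_0^\infty\!\!\int_{\bR^d}Gc\,dxdt
\]
is the same for all good solutions. Take a finite sum
$c=\sum_j\eta_j(t)g_j(x)$ with nonnegative test functions $\eta_j,g_j$, and
let $\eta_j$ tend to the delta function at $t_j>0$. Then
$E\exp(-\sum_jg_j(x_{t_j}))$ is the same for all good solutions, and these
numbers determine the finite-dimensional distributions.
\end{proof}

\section{Preliminary results}\label{prelim}

In this section $N$ depends only on $d$ and $\delta$, and $\|\cdot\|_r$ is
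the $L_r$-norm. We use three standard facts (see \cite{Kr08,LSU}).

(F1) For $1<r<\infty$ and $\mu>0$, the operator $\mu-\partial_t-\Delta$ maps
$W^{1,2}_r$ onto $L_r$, and $\mu\|u\|_r+\|\cD u\|_r$ is at most a constant,
independent of $\mu$, times $\|\mu u-\partial_tu-\Delta u\|_r$.

(F2) If the coefficients and the right side of a uniformly parabolic equation
are smooth, then its $W^{1,2}_{2,\rm loc}$-solutions are smooth. If moreover
all derivatives of the coefficients are bounded and the right side has
compact support, then solutions of class $W^{1,2}_2$ in the whole space tend
to zero at infinity, by interior estimates.

(F3) On a rectangular box in the variables $(t,x')\in\bR^3$, the $L_3$-norms
of $u$ and $D_{x'}u$ are controlled by the $W^{1,2}_2$-norm of $u$.

\smallskip
By a \emph{model matrix} we mean a symmetric $d\times d$ matrix
$\bar a=\bar a(t,x')$ with eigenvalues in $[\delta^3,\delta^{-3}]$, smooth
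with bounded derivatives, for which $\rho:=\frac12\tr\bar a$ depends only on
$t$. No estimate below depends on the smoothness of $\bar a$. Set
\[
\cL=\partial_t+\sum_{i,j\leq d}\bar a^{ij}D_{ij},\qquad
\cL'=\partial_t+\sum_{i,j\leq2}\bar a^{ij}D_{ij}.
\]
In the first two lemmas we divide the equation by $\rho$ and take
$\int_0^t\rho(s)\,ds$ as the new time. This changes the norms by factors
controlled by $\delta$. So it suffices to prove these lemmas for all smooth
$\bar a(t,x')$ with bounded derivatives such that
\begin{equation}\label{norm}
\rho\equiv1,\qquad \nu I\leq\bar a\leq\nu^{-1}I,\qquad \nu:=\delta^6 .
\end{equation}

\begin{lemma}\label{plane}
There is a $p_0=p_0(\delta)\in(2,5/2)$ such that for $r\in\{2,p_0\}$,
$\mu>0$, and $f\in L_r(\bR^3)$ the equation $\mu\rho u-\cL'u=f$ has a unique
solution $u\in W^{1,2}_r(\bR^3)$, and
\[
\mu\|u\|_r+\|\partial_tu\|_r+\|D^2_{x'}u\|_r\leq N\|f\|_r .
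\]
\end{lemma}

\begin{proof}
Assume \eqref{norm} and put $k=\bar a^{11}-1-i\bar a^{12}$. The upper left
$2\times2$ block of $\bar a$ has eigenvalues $1\pm|k|$, so $|k|\leq1-\nu$.
For real $u$,
\[
\cL'u=\partial_tu+\Delta_{x'}u+\re\big[k(D_1+iD_2)^2u\big].
\]
In terms of $g=(\mu-\partial_t-\Delta_{x'})u$ the equation therefore reads
\[
g=f+\re[kSg],\qquad S=(D_1+iD_2)^2(\mu-\partial_t-\Delta_{x'})^{-1}.
\]
The symbol of $S$ has modulus at most $1$, so $\|S\|_{L_2\to L_2}\leq1$. By
(F1), $\|S\|_{L_4\to L_4}$ is bounded by an absolute constant. The
Riesz--Thorin theorem gives a $p_0\in(2,5/2)$, depending only on $\nu$, such
that $(1-\nu)\|S\|_{L_r\to L_r}\leq1-\nu/2$ for $r=2,p_0$. By the contraction
principle $g$ exists, is unique, and satisfies
$\|g\|_r\leq(2/\nu)\|f\|_r$. Now apply (F1). For complex $f$, treat the real
and imaginary parts separately.
\end{proof}

\begin{lemma}\label{L2}
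For $f\in L_2(\bR^{d+1})$ the equation $\rho u-\cL u=f$ has a unique solution
$u\in W^{1,2}_2(\bR^{d+1})$, and $\|u\|_{W^{1,2}_2}\leq N\|f\|_2$.
\end{lemma}

\begin{proof}
Assume \eqref{norm}. This class of matrices is convex and contains $I$, so by
the method of continuity it is enough to prove the estimate for
$u\in C_0^\infty$. Let $\tilde u(t,x')$ and $\tilde f(t,x')$ be the Fourier
transforms of $u$ and $f$ in $x''$ at a fixed $\xi\neq0$. Put
$V=e^{i\xi\cdot x''}\tilde u$, so that $V-\cL V=e^{i\xi\cdot x''}\tilde f$.
The operator $\cL_1=\cL-\nu\Delta_{x''}$ still has a nonnegative matrix of
coefficients, and $\Delta_{x''}V=-|\xi|^2V$. Hence
\[
\mu V-\cL_1V=e^{i\xi\cdot x''}\tilde f,\qquad \mu:=1+\nu|\xi|^2 .
\]

Take $g\in C_0^\infty(\bR^3)$ with $g\geq|\tilde f|$, and let $h(t,x')$ be
the solution of $\mu h-\cL'h=g$ from Lemma \ref{plane}. Since
$\cL_1h=\cL'h$, we have $(\mu-\cL_1)(\re V-h)\leq0$. So the smooth function
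$\re V-h$ cannot attain a positive maximum. It is periodic in $x''$, and by
(F2) it tends to zero as $(t,x')\to\infty$. Therefore $\re V\leq h$ for all
$x''$, that is, $|\tilde u|\leq h$. Lemma \ref{plane} gives
$\mu\|\tilde u\|_2\leq N\|g\|_2$, and minimizing over $g$ we get
\begin{equation}\label{zero}
(1+|\xi|^2)\|\tilde u\|_2\leq N\|\tilde f\|_2 .
\end{equation}

Next, $|\tilde u-\cL'\tilde u|\leq|\tilde f|+N|\xi||D_{x'}\tilde u|
+N|\xi|^2|\tilde u|$. By Lemma \ref{plane} and \eqref{zero},
\[
\|\partial_t\tilde u\|_2+\|D^2_{x'}\tilde u\|_2
\leq N\|\tilde f\|_2+N|\xi|\,\|D_{x'}\tilde u\|_2 ,
\]
while integration by parts and \eqref{zero} give
\[
|\xi|^2\|D_{x'}\tilde u\|_2^2
\leq N|\xi|^2\|\tilde u\|_2\|D^2_{x'}\tilde u\|_2
\leq N\|\tilde f\|_2\|D^2_{x'}\tilde u\|_2 .
\]
By Young's inequality, the norms of $\partial_t\tilde u$,
$D^2_{x'}\tilde u$, and $|\xi|D_{x'}\tilde u$ are all at most
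$N\|\tilde f\|_2$. Plancherel's theorem finishes the proof.
\end{proof}

A \emph{cube} of side $\ell$ is the product of a time interval of length
$\ell^2$ and $d$ space intervals of length $\ell$. We write $C=C'\times C''$,
where $C'\subset\bR^3$ carries the variables $(t,x')$ and
$C''\subset\bR^{d-2}$. The open concentric cube of side $\alpha\ell$ is
denoted by $\alpha C=\alpha C'\times\alpha C''$.

\begin{lemma}\label{split}
Given a cube $C$ and a smooth function $u$, one can write $u=v+w$ with smooth
$v,w$ such that
\[
\av{\cD w}{2,C}\leq N\av{\cL u}{2,4C},\qquad
\sup_{x''\in C''}\av{\cD v(\cdot,x'')}{p_0,C'}\leq N\av{\cD u}{2,4C}.
\]
\end{lemma}

\begin{proof}
By translation and parabolic scaling, let $C$ be centered at the origin and
have side $1$. Put $\Lambda=\|\cD u\|_{L_2(4C)}$. An affine function of $x$
can be subtracted from $u$ and later added to $v$, so we may assume that
$\|u\|_{W^{1,2}_2(4C)}\leq N\Lambda$. Indeed, the time average of $u$ is
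within $N\Lambda$ of $u$ in $L_2(4C)$, and by Poincar\'e's inequality it is
within $N\Lambda$ of an affine function. The gradient is then estimated by
interpolation.

Take $\zeta\in C_0^\infty(4C)$ equal to $1$ on $3C$, and let
$\psi(t)=\exp\int_0^t\rho(s)\,ds$. Solve $\cL z-\rho z=\psi\zeta\cL u$ by
Lemma \ref{L2} and put $w=z/\psi$. Then $w$ is smooth,
$\cL w=\zeta\cL u$, and
\[
\|w\|_{W^{1,2}_2(4C)}\leq N\|\cL u\|_{L_2(4C)}\leq N\Lambda .
\]
This proves the first estimate. It also shows that $v=u-w$ satisfies
$\cL v=0$ in $3C$ and $\|v\|_{W^{1,2}_2(3C)}\leq N\Lambda$.

For $j\geq3$ we have $\cL D_jv=0$ in $3C$, because $\bar a$ does not depend
on $x''$. Lemma \ref{L2}, applied to $D_jv$ times a cutoff function, gives
\[
\|D_jv\|_{W^{1,2}_2(\alpha C)}\leq N(\alpha,\beta)\,
\|v\|_{W^{1,2}_2(\beta C)},\qquad 2\leq\alpha<\beta\leq3 .
\]
Iterating, we see that all $x''$-derivatives of $v$ of order at most $d+2$
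have norm at most $N\Lambda$ in $W^{1,2}_2(2C)$. By the Sobolev embedding in
$x''$, for every $x''\in2C''$ the restrictions of $v$, $D_{x''}v$, and
$D^2_{x''}v$ to the slice $2C'\times\{x''\}$ have norm at most $N\Lambda$ in
$W^{1,2}_2(2C')$. Since $p_0<3$, (F3) yields
\begin{equation}\label{slice}
\big\|(v,Dv,DD_{x''}v)(\cdot,x'')\big\|_{L_{p_0}(2C')}\leq N\Lambda .
\end{equation}

Finally, take $\eta\in C_0^\infty(2C')$ equal to $1$ on $C'$. The function
$\cL'v=(\cL'-\cL)v$ involves only $DD_{x''}v$. So by \eqref{slice} the norm
of $(\rho-\cL')(\eta v)$ in $L_{p_0}(\bR^3)$ is at most $N\Lambda$ on each
slice. Lemma \ref{plane} with $r=p_0$ now bounds the remaining derivatives
$\partial_tv$ and $D^2_{x'}v$ in $L_{p_0}(C')$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We take $\gamma_0=p_0-2$ and write $L_0=\partial_t+a^{ij}D_{ij}$. Assumption
\ref{A} enters only through the next lemma.

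\begin{lemma}\label{freeze}
Under Assumption \ref{A} $(\theta)$, for each cube $C$ of side
$\ell\leq R_0/d$ there is a model matrix $\bar a$ with
$\av{a-\bar a}{1,C}\leq N_0\theta$, where $N_0=N_0(d,\delta)$.
\end{lemma}

\begin{proof}
Enclose $C$ in a cylinder $Q=I\times B'\times B''$ as in Assumption \ref{A}
with $R=d\ell$, and put
\[
\hat a=\frac{\tr a_{B'\times B''}}{\tr a_{B''}}\,a_{B''}.
\]
This matrix depends only on $(t,x')$, its eigenvalues are in
$[\delta^3,\delta^{-3}]$, and $\tr\hat a$ depends only on $t$. Moreover,
\[
|a-\hat a|\leq|a-a_{B''}|+N|\tr a_{B''}-\tr a_{B'\times B''}|.
\]
As $|Q|\leq N|C|$, we get $\av{a-\hat a}{1,C}\leq N\theta$. Let $\bar a$ be a
sufficiently fine mollification of $\hat a$.
\end{proof}

Let $Mg(t,x)$ be the supremum of $\av{g}{1,C}$ over all open cubes
$C\ni(t,x)$. Define $M'$ and $M''$ in the same way, with $C'$ and $C''$ in
place of $C$ and the other variables held fixed. For all
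$p,q\in(1,\infty)$ the operator $M'$ is bounded on $L_{p,q}$, by the
Hardy--Littlewood theorem on each slice. The operator $M''$ is bounded on
$L_{p,q}=L_q(\bR^{d-2};L_p(\bR^3))$ by the vector-valued maximal inequality
of Fefferman and Stein \cite{FS} (see \cite{Ba} for $L_p$-valued functions).
Since $Mg\leq M''M'g$, the operator $M$ is bounded on $L_{p,q}$ too. Put
$M_rg=(M|g|^r)^{1/r}$, and define $M'_r$ likewise. Then
\begin{equation}\label{max}
M_r\text{ and }M'_r\text{ are bounded on }L_{p,q}
\text{ if }r<p,q\text{ and if }r<p,\text{ respectively.}
\end{equation}

\begin{theorem}\label{slab}
Let $2<p<p_0$ and $2<q<\infty$. There are $\varepsilon\in(0,1)$ and $N$,
depending only on $p,q,d,\delta$, for which the following holds. Suppose that
$R>0$ and that for each cube $C$ of side at most $R$ there is a model matrix
$\bar a$ with $\av{a-\bar a}{1,C}\leq\varepsilon$. Then
\[
\|\cD u\|_{p,q}\leq N\|L_0u\|_{p,q}
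\]
for all $u\in C_0^\infty$ that vanish for $|x^d|\geq\varepsilon R$.
\end{theorem}

\begin{proof}
Fix exponents $r,\sigma,s$ with
\[
2<r<\min(p,q),\qquad p<\sigma<p_0,\qquad s>\max(p,q).
\]
The numbers $A\geq1$ and $\varepsilon\in(0,1)$ will be chosen at the end, and
the constants $N$ do not depend on them. Put
\[
F=|\cD u|,\quad f=L_0u,\quad \kappa=\varepsilon^{1/2-1/r},\quad
U=M_r(F+|f|/\kappa).
\]
For $h>0$ the set $\{U>h\}$ is open and bounded, and it contains $\{F>Ah\}$
because $F\leq U$. It is the disjoint union of the maximal dyadic cubes that
it contains. (Dyadic cubes are the half-open cells of the grids
$4^k\mathbb Z\times2^k\mathbb Z^d$, $k\in\mathbb Z$.) Let $C$ be one of them,
of side $\ell$. Its dyadic parent lies in $4C$ and contains a point where
$U\leq h$. Hence
\begin{equation}\label{stop}
\av{F}{r,4C}\leq h,\qquad \av{f}{r,4C}\leq\kappa h .
\end{equation}

\emph{Step 1.} We claim that $C\cap\{F>Ah\}$ is covered by two sets
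$E_1,E_2\subset C$ such that
\begin{equation}\label{sets}
\big|\{(t,x'):(t,x',x'')\in E_1\}\big|\leq NA^{-p_0}|C'|\ \text{ for all }x'',
\qquad |E_2|\leq N\kappa^2|C| .
\end{equation}

If $4\ell>R$, take $E_1=\emptyset$ and $E_2=C\cap\{|x^d|<\varepsilon R\}$.
Then $|E_2|\leq8\varepsilon|C|\leq8\kappa^2|C|$.

If $4\ell\leq R$, take the model matrix belonging to $4C$. Since $a-\bar a$
is bounded, H\"older's inequality and \eqref{stop} give
\[
\av{\cL u}{2,4C}\leq\av{f}{2,4C}
+\av{a-\bar a}{2r/(r-2),4C}\av{F}{r,4C}\leq N\kappa h .
\]
By Lemma \ref{split}, $u=v+w$, where $\av{\cD w}{2,C}\leq N\kappa h$ and
$\av{\cD v(\cdot,x'')}{p_0,C'}\leq Nh$ for all $x''\in C''$. Put
\[
E_1=C\cap\{|\cD v|>Ah/2\},\qquad E_2=C\cap\{|\cD w|>Ah/2\}.
\]
Then \eqref{sets} follows from Chebyshev's inequality.

\emph{Step 2.} Take $g\geq0$ with $\|g\|_{p',q'}\leq1$. By \eqref{sets} and
H\"older's inequality, applied on each slice for $E_1$ and on the whole cube
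for $E_2$,
\begin{gather*}
\int_{E_1}g\leq NA^{-p_0/\sigma}|C'|\int_{C''}\av{g(\cdot,x'')}{\sigma',C'}\,dx''
\leq NA^{-p_0/\sigma}\int_CM'_{\sigma'}g,\\
\int_{E_2}g\leq N\kappa^{2/s}|C|\,\av{g}{s',C}
\leq N\kappa^{2/s}\int_CM_{s'}g .
\end{gather*}
Let $H=M'_{\sigma'}g+M_{s'}g$. Since $\sigma'<p'$ and $s'<\min(p',q')$,
\eqref{max} shows that $\|H\|_{p',q'}\leq N$. Summing over the cubes $C$, we
obtain
\[
\int_{\{F>Ah\}}g\leq N\big(A^{-p_0/\sigma}+\kappa^{2/s}\big)\int_{\{U>h\}}H .
\]
Integration over $h\in(0,\infty)$ turns this into
\[
A^{-1}\int Fg\leq N\big(A^{-p_0/\sigma}+\kappa^{2/s}\big)\int UH
\leq N\big(A^{-p_0/\sigma}+\kappa^{2/s}\big)\|U\|_{p,q}.
\]
Take the supremum over $g$ and estimate $U$ by \eqref{max}:
\[
\|F\|_{p,q}\leq N\big(A^{1-p_0/\sigma}+A\kappa^{2/s}\big)
\big(\|F\|_{p,q}+\kappa^{-1}\|f\|_{p,q}\big).
\]
As $p_0>\sigma$, we can choose first $A$ large and then $\varepsilon$ small
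so that the factor in front of the last parenthesis is at most $1/2$. Since
$\|F\|_{p,q}<\infty$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By density we may take $u\in C_0^\infty$. Add a last space variable
$y\in\bR$ to the group $x''$, and consider the operator $L_0+D_y^2$, whose
matrix is $\operatorname{diag}(a,1)$. Take $\varepsilon$ from Theorem
\ref{slab} in dimension $d+1$ (recall that $p_0$ depends only on $\delta$),
and put $\theta=\varepsilon/N_0$ and $R=R_0/d$. By Lemma \ref{freeze}, the
hypothesis of that theorem holds with the model matrices
$\operatorname{diag}(\bar a,1)$.

Fix a real $\zeta\in C_0^\infty(-\varepsilon R,\varepsilon R)$ with
$\|\zeta\|_{L_q(\bR)}=1$, and let $\varphi(y)=\zeta(y)e^{i\sqrt\lambda y}$.
Then
\[
|\varphi|=|\zeta|,\quad |\varphi'|\geq\sqrt\lambda|\zeta|,\quad
\varphi''=-\lambda\varphi+\chi,\quad
\|\chi\|_{L_q(\bR)}\leq N(1+\sqrt\lambda),
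\]
and
\[
(L_0+D_y^2)(u\varphi)=(L_0u-\lambda u)\varphi+u\chi .
\]
The function $u\varphi$ vanishes for $|y|\geq\varepsilon R$, so Theorem
\ref{slab} applies to its real and imaginary parts. The components of
$\cD(u\varphi)$ include $u\varphi''$, $\varphi'Du$, and $\varphi\cD u$. Also,
the mixed norm of a function of $(t,x)$ times a function of $y$ is the
product of the $L_{p,q}$-norm of the first and the $L_q$-norm of the second.
Consequently,
\begin{align*}
\lambda\|u\|_{p,q}&+\sqrt\lambda\|Du\|_{p,q}+\|\cD u\|_{p,q}
\leq N\|L_0u-\lambda u\|_{p,q}+N(1+\sqrt\lambda)\|u\|_{p,q}\\
&\leq N\|Lu-\lambda u\|_{p,q}+N\|Du\|_{p,q}+N(1+\sqrt\lambda)\|u\|_{p,q},
\end{align*}
with $N=N(p,q,d,\delta,K,R_0)$. If $\lambda_0$ is large and
$\lambda\geq\lambda_0$, the last two terms are absorbed into the left side.
This gives \eqref{est}.

(ii) Uniqueness follows from (i). Fix $T\in(-\infty,\infty]$ and work in the
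closed subspaces of $W^{1,2}_{p,q}$ and $L_{p,q}$ formed by the functions
that vanish for $t>T$. Estimate \eqref{est} holds uniformly for all convex
combinations of $L$ and $\partial_t+\Delta$. By the method of continuity we
may therefore assume that $L=\partial_t+\Delta$. By \eqref{est} the range of
$L-\lambda$ is closed. It contains every $f\in C_0^\infty$ vanishing for
$t>T$, since the heat potential of such an $f$ is a Schwartz function
vanishing for $t>T$. These $f$ are dense in the subspace, so $L-\lambda$ is
onto.
\end{proof}

\begin{remark}
In the arXiv version of \cite{Kr19} the derivatives other than $D^2_{x''}u$
are recovered through Corollary 3.3 of that paper. The corollary applies the
planar estimate on each slice, and it is stated for $\tr a$ independent of
$x'$. Assumption \ref{A} controls $\tr a$ only in the mean over cylinders, so
that step appears to need a further argument. The question does not arise
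here, because we freeze the coefficients before restricting to slices.
\end{remark}

\end{document}
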